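\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Poly}{\textsf{P}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\alien}[3]{\CSP_{\le #1}(#2\cup #3)}

\title{CSPs with Few Alien Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

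\begin{document}
\maketitle

\begin{abstract}
We study the constraint satisfaction problem over a finite structure $\cA$ when an instance may also contain a fixed number of \emph{alien} congruences modulo $M$, each of unbounded arity. We classify this problem for every $\cA$ and every $M$ that is not a prime power. If an explicit condition on the polymorphisms of $\cA$ holds, then a deterministic polynomial-time algorithm handles any fixed number of congruences. If it fails, then the exponential time hypothesis rules this out. The central case is when $M$ has two prime divisors. In particular, a system of linear equations modulo $2$ together with one equation modulo $24$ can be solved over $\{0,1\}$ in polynomial time. This answers a question of Zhuk and settles the case left open by Brakensiek, Gopi and Guruswami.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\cA)$ asks whether a set of constraints built from the relations of a structure $\cA$ has a solution. For finite $\cA$, the dichotomy theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{ZhukJACM} says exactly when this problem is tractable. Instances often lie just outside a tractable class, so Jonsson, Lagerkvist and Osipov~\cite{JLO} studied what happens when $k$ constraints from an \emph{alien} language $\cB$ are added. For finite domains and finite signatures, they proved that the problem is either fixed-parameter tractable or NP-hard for some constant $k$. Their algorithm branches over the tuples of each alien relation, so it needs these relations to have bounded arity. What can be done when one alien constraint may involve every variable?

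The basic constraints of this kind are congruences, and they are difficult already over $\{0,1\}$. In his ICM 2022 lecture, Zhuk~\cite{ZhukICM} asked for the complexity of a system of linear equations modulo $2$ together with a single equation modulo $24$. The same question is singled out in~\cite{JLO} as lying beyond the methods of that paper. It is the smallest case left open in the Boolean classification by Brakensiek, Gopi and Guruswami~\cite{BGG}, which is the closest earlier work. For linear equations modulo $2$ with a congruence modulo $M=2^\ell p^s$, where $p$ is an odd prime, they give a randomized polynomial-time algorithm when $\ell\le2$. For $\ell\ge3$ their algorithm takes quasi-polynomial time, and so do their derandomizations. They also show that the exponential time hypothesis (ETH) excludes polynomial time when $M$ has two odd prime divisors.

We answer Zhuk's question as part of a classification for all finite domains. Let $M$ have at least two prime divisors, and let $\bA$ be the algebra of idempotent polymorphisms of $\cA$. We show that there are only two obstructions to tractability:
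\begin{enumerate}
\item a factor of $\bA$ that is a two-element set or semilattice;
\item an affine factor of $\bA$ of characteristic $r$, when $M$ has two prime divisors other than $r$.
\end{enumerate}
If neither is present, then $\CSP(\cA)$ with any fixed number of congruences modulo $M$ is in \Poly. If one is present, then ETH excludes a polynomial-time algorithm for $|A|+1$ congruences, and for a single congruence if $\cA$ contains the constants (Theorem~\ref{thm:main}). The algorithm is deterministic and does not need to see the congruences in advance. It lists polynomially many solutions of the CSP instance, and these attain every combination of residues that any solution attains.

We begin (in Section~\ref{sec:tools}) with the algebraic part of the algorithm. We show that an instance either has a \emph{local retraction} or has a very restricted algebraic structure. A local retraction gives a branching rule with one default branch, and a Ramsey argument shows that we need to leave the default only a bounded number of times. When the branching stops, the solution set is an orbit of a permutation group.

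In Section~\ref{sec:groups} we handle these groups, and this is where two primes meet. In Zhuk's problem, the equation modulo $24$ splits into one modulo $3$ and one modulo $8$. We find a cube of bounded dimension through a solution on which the first equation holds \emph{everywhere}. On this cube the second equation is a polynomial condition of bounded degree, so it holds at another vertex. That vertex is closer to a fixed subspace of polynomial size, and repeating the step brings us within bounded distance of the subspace.

Section~\ref{sec:classification} assembles the classification, and Section~\ref{sec:discussion} discusses its limits. The algorithm is our main contribution; the lower bound adapts that of~\cite{BGG}. Statements marked $(\star)$ are proved in the appendix.

\section{Preliminaries}

Throughout, $\cA$ is a relational structure with finite domain $A$ and finite signature, and $\cA^+$ is its expansion by all unary singleton relations. We write $[n]=\{1,\dots,n\}$, and $\Sol(I)$ for the solution set of an instance $I$. For $M\ge2$, the language $\cL_M$ consists of all relations
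\[
\{(a_1,\dots,a_j)\in A^j \mid g_1(a_1)+\dots+g_j(a_j)=\beta\},
\]
where $j\ge1$, $g_i\colon A\to\Z_M$ and $\beta\in\Z_M$. Such a \emph{congruence} is presented by listing $g_1,\dots,g_j$ and $\beta$. Over $\{0,1\}$, congruences are just linear equations modulo $M$. We use the notation of~\cite{JLO}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
$\alien{k}{\cA}{\cL_M}$\\[2pt]
\textbf{Instance:} An instance $I$ of $\CSP(\cA)$ and at most $k$ constraints over $\cL_M$.\\
\textbf{Question:} Does some solution of $I$ satisfy these constraints?}}
\end{center}

We regard $k$ congruences as one equation over the group $G=\Z_M^k$. For a finite set $X$, a \emph{weight} on $X^n$ is a function $w(x)=\sum_{v\in[n]}g_v(x_v)$ with $g_v\colon X\to G$. A subset $H$ of $R\subseteq X^n$ \emph{represents} $R$ if $w(H)=w(R)$ for every weight $w$. Our goal is to compute a set of polynomial size that represents $\Sol(I)$. For the lower bound we use that, under ETH, 3-SAT with $s$ clauses cannot be solved in time $2^{o(s)}$~\cite{IPZ}.

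We next recall some universal algebra. All our algebras are \emph{idempotent}, that is, $f(x,\dots,x)=x$ for every operation $f$. Hence every congruence class of an algebra is a subalgebra. A \emph{factor} is a homomorphic image of a subalgebra. A \emph{polynomial} is a term operation with some arguments fixed to constants. An algebra is \emph{abelian} if, for all terms $f$ and elements $a,b$, the truth of $f(a,\bar c)=f(b,\bar c)$ does not depend on $\bar c$. For a prime $r$, an algebra is \emph{$r$-affine} if its universe carries the structure of a group $\Z_r^j$, $j\ge1$, such that $x-y+z$ is a term operation and the relation $x_1+x_2=x_3+x_4$ is invariant.

We let $\bA$ be the algebra whose operations are the polymorphisms of $\cA^+$. A relation invariant under $\bA$ has a primitive positive (pp) definition in $\cA^+$.

\begin{definition}
Let $M$ have at least two prime divisors. The structure $\cA$ is \emph{$M$-admissible} if
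\begin{enumerate}
\item no factor of $\bA$ is term equivalent to a two-element set or a two-element semilattice, and
\item whenever $\bA$ has an $r$-affine factor, $M$ has at most one prime divisor other than $r$.
\end{enumerate}
\end{definition}

A \emph{weak near-unanimity} (WNU) operation is an idempotent operation satisfying
\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y).
\]
If a finite structure with finite signature has a WNU polymorphism of arity at least $3$, then its CSP is in \Poly~\cite{Bulatov,ZhukJACM}. An identity is \emph{linear} if each side contains at most one operation symbol. We use tame congruence theory only through the next two theorems, so the reader may treat ``omits types 1 and 5'' as a black box.

\begin{theorem}\label{thm:identities}
Suppose that no factor of $\bA$ is term equivalent to a two-element set or semilattice.
\begin{enumerate}
\item Some term operations of $\bA$ satisfy a finite set $\Sigma_0$ of linear identities such that every locally finite variety satisfying $\Sigma_0$ omits types 1 and 5 \textup{(\cite[Proposition 2.1]{FV} and \cite[Theorem 9.8]{HM})}.
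\item If $N\ge3$ and $\bA$ has no $r$-affine factor for any prime $r\mid N$, then $\bA$ has a WNU term operation of arity $N$ \textup{\cite[Lemma 4.5]{ZhukStrong}}.
\end{enumerate}
\end{theorem}

An operation $m$ is \emph{Mal'tsev} if $m(x,z,z)=m(z,z,x)=x$.

\begin{theorem}[{\cite[Theorems 2.8, 7.12 and 9.6, Chapters 4 and 5]{HM}}]\label{thm:tct}
Let $\cV$ be a locally finite variety that omits types 1 and 5.
\begin{enumerate}
\item Some ternary term is Mal'tsev on every finite abelian algebra in $\cV$.
\item Let $\bB\in\cV$ be finite, simple and non-abelian. Its minimal sets have two elements and form the edges of a connected graph on $B$. Every unary polynomial maps an edge onto an edge or a single vertex. For every edge $\{a,b\}$, in either order, some binary polynomial $f$ satisfies $f(a,a)=a$ and $f(a,b)=f(b,a)=f(b,b)=b$.
\end{enumerate}
\end{theorem}

We also need two standard facts about an algebra with a Mal'tsev term $m$; see~\cite{FM}. First, the congruence generated by $(a,b)$ consists of the pairs $(f(a),f(b))$, where $f$ is a unary polynomial. Second, if the algebra is abelian and idempotent, then $m(x,y,z)=x-y+z$ for an abelian group on its universe, and every term operation has the form $\sum_i\alpha_i(x_i)$ for group endomorphisms $\alpha_i$.

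Finally, a function $\{0,1\}^\kappa\to G$ has \emph{degree at most $D$} if it is a sum of functions that each depend on at most $D$ variables. The following Ramsey argument goes back to Barrington, Straubing and Th\'erien~\cite{BST}.

\begin{lemma}\label{lem:ramsey}
$(\star)$ For every finite abelian group $G$ and every $D\ge1$ there is $\kappa=\kappa(G,D)$ such that every $f\colon\{0,1\}^\kappa\to G$ of degree at most $D$ satisfies $f(\omega)=f(0)$ for some $\omega\ne0$.
\end{lemma}

\section{General Tools for Alien Congruences}\label{sec:tools}

In this section and the next we fix $M$, $k$ and an $M$-admissible structure $\cA$. All constants may depend on them. Let $\pi$ be the set of primes $r$ for which $\bA$ has an $r$-affine factor. By admissibility, either $\pi=\emptyset$, or $M$ has exactly two prime divisors $p,q$ and $\pi\subseteq\{p,q\}$.

\subsection{Sorts and Retractions}

Our algorithm changes the algebras attached to the variables, so we first fix a class of algebras that survives these changes. Choose $N\ge3$ that is divisible by every prime $r\le|A|$ outside $\pi$ and by no prime in $\pi$. Let $\Sigma$ consist of $\Sigma_0$, the identities of an $N$-ary WNU operation, and the idempotent laws. A \emph{sort} is an algebra in the signature of $\Sigma$ that satisfies $\Sigma$ and whose universe is a nonempty subset of $A$.

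There are finitely many sorts, and by Theorem~\ref{thm:identities} some reduct of $\bA$ is a sort. Subalgebras of sorts are sorts. Moreover, let $\bB$ be a sort and let $e\colon B\to B$ satisfy $e\circ e=e$. Then $e(B)$, with the operations $e\circ f$ for the basic operations $f$ of $\bB$, is a sort because $\Sigma$ is linear. We denote it by $e(\bB)$.

From now on, an \emph{instance} has variable set $[n]$ and a sort $\bA_v$ for each $v\in[n]$. Its constraints are subuniverses of products $\prod_{v\in J}\bA_v$, where $|J|$ is at most the maximum arity of $\cA$. Every instance of $\CSP(\cA)$ can be viewed in this way. The solution set is a subuniverse of $\prod_v\bA_v$.

We can find, in polynomial time, a solution that extends a given partial assignment, or determine that none exists. Indeed, let every variable range over the product of all sorts, and let the constraints refer to the appropriate components. This gives a CSP over a fixed finite language with a WNU polymorphism, and that polymorphism also preserves singletons.

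An instance is \emph{tight} if, for all $v$ and $a\in A_v$, some solution has $x_v=a$. We can make a satisfiable instance tight by replacing its sorts with subalgebras. A \emph{point} is a pair $(v,a)$ with $a\in A_v$. For a tight instance $I$, we write $I[v=a]$ for the tight instance obtained by fixing $x_v=a$.

An \emph{endomorphism} of $I$ is a family $e=(e_v)$ of maps $e_v\colon A_v\to A_v$ that sends every constraint relation into itself. The identity is an endomorphism, and so is the constant family given by a solution. Endomorphisms are closed under composition and under pointwise application of terms. A \emph{retraction} is an endomorphism with $e\circ e=e$. Put $L=|A|!$, so that $g^L$ is a retraction for every endomorphism $g$.

For a retraction $e$, the instance $e(I)$ has sorts $e_v(\bA_v)$ and has the constraint $e(\rho)$ in place of each constraint $\rho$. Its solutions are the solutions of $I$ that are fixed by $e$, so $\Sol(e(I))=e(\Sol(I))$. If $I$ is tight, then so is $e(I)$. Passing to $e(I)$ is a technique due to Mar\'oti~\cite{Maroti}.

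\subsection{Commutator Terms and Algebra}

Let $\cS$ be a set of sorts and let $\cV$ be the variety it generates. Then $\cV$ is locally finite and omits types 1 and 5. We write $\approx$ for identities of $\cV$. If a term is iterated $L$ times in one of its variables, then the result is idempotent as a map in that variable. This holds in every sort, and hence throughout $\cV$.

\begin{definition}
A term $t(y,z,\bar x)$ is a \emph{commutator term} for $\cS$ if
\[
t(z,z,\bar x)\approx z\qquad\text{and}\qquad t(y,z,z,\dots,z)\approx z.
\]
An \emph{arc} of $t$ in an algebra is a pair $(b,a)$ with $a\ne b$ such that $t(a,b,\bar c)=a$ for some tuple $\bar c$, which we call a \emph{witness}. The set $\cS$ is \emph{nil} if no commutator term has an arc in a member of $\cS$. An instance is nil if its set of sorts is nil.
\end{definition}

Terms of this shape are familiar from commutator theory~\cite{FM}. The $L$-fold iterate $t'$ of a commutator term $t$ in $y$ is again a commutator term, and every arc of $t$ is an arc of $t'$. If $\cS$ is nil, then $t'\approx z$, since $a=t'(y,b,\bar c)\ne b$ would give the arc $(b,a)$ of $t'$. Consequently:
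\begin{equation}\label{eq:nil}
\text{if $\cS$ is nil, then no commutator term has an arc in any algebra of $\cV$.}
\end{equation}

We now show that nil sets have a very restricted structure. The absence of semilattices is used in the following lemma.

\begin{lemma}\label{lem:maltsev}
If $\cS$ is nil, then $\cV$ has a Mal'tsev term.
\end{lemma}

\begin{proof}
The binary terms modulo $\approx$ form a finite monoid $\cM$ under $(s\circ s')(y,z)=s(s'(y,z),z)$. Its identity element is $y$ and its zero is $z$. Let $\mathcal I$ be the ideal of terms that equal $z$ in every finite abelian algebra of $\cV$. The main step is to prove that $u^L=z$ for every $u\in\mathcal I$.

Suppose not. Then $\mathcal I$ contains a nonzero idempotent, and we choose a minimal one, $s$. Thus
\begin{equation}\label{eq:minimal}
u^L\in\{s,z\}\qquad\text{for every }u\in s\circ\cM\circ s.
\end{equation}
Let $\bB\in\cV$ be a smallest algebra containing elements $a\ne b$ with $s(a,b)=a$. It is finite. Put $\sigma(y)=s(y,b)$. By minimality, $\{b,c\}$ generates $\bB$ for every $c\in\sigma(B)\setminus\{b\}$. Also by minimality, every nonzero congruence identifies $a$ and $b$. Its class containing $a$ and $b$ is a subalgebra, hence all of $B$. So $\bB$ is simple, and it is non-abelian because $s\in\mathcal I$.

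Take a path from $b$ to $a$ in the graph of Theorem~\ref{thm:tct}(2). The polynomial $\sigma$ fixes $a$ and $b$, so it maps some edge of this path onto an edge containing $b$. Replacing $a$ by the other end of this edge, we may assume that $\{a,b\}$ is an edge. Since $a$ and $b$ generate $\bB$, there is a term $f$ with
\[
f(a,a,a,b)=a,\qquad f(a,b,a,b)=f(b,a,a,b)=f(b,b,a,b)=b.
\]
These equations persist if we replace $f(y_1,y_2,x,z)$ by $s(f(y_1,y_2,x,z),z)$. We may therefore assume that $c=f(b,a,b,b)$ lies in $\sigma(B)$.

Call a ternary term $E$ a \emph{meet} if $E(a,a,b)=a$ and $E(a,b,b)=E(b,a,b)=b$. We claim that a meet exists. If $c=b$, take $E(x,y,z)=f(x,y,x,z)$. Otherwise $b$ and $c$ generate $\bB$, so $h(c,b)=a$ for some term $h$. The term $d(x,y,z)=h(f(z,y,x,z),z)$ satisfies
\[
d(a,a,b)=d(a,b,b)=b,\qquad d(b,a,b)=a,
\]
and so $E(x,y,z)=d(d(x,y,z),y,z)$ is a meet.

Put $E_0(x,y,z)=s(E(s(x,z),s(y,z),z),z)$. Let $E_1$ be the $L$-fold iterate of $E_0$ in $y$, and let $E_2$ be the $L$-fold iterate of $E_1$ in $x$. All three are meets. The binary term $E_0(z,y,z)$ lies in $s\circ\cM\circ s$ and sends $(a,b)$ to $b$. Its $L$-th power therefore differs from $s$, and~\eqref{eq:minimal} gives $E_1(z,y,z)\approx z$. It follows that $E_2(z,y,z)\approx z$. The same argument, applied to the binary term $E_1(x,z,z)$, gives $E_2(x,z,z)\approx z$. Hence $t(y,z,x)=E_2(x,y,z)$ is a commutator term. It has the arc $(b,a)$, contradicting~\eqref{eq:nil}. This completes the main step.

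Now let $m_1$ be Mal'tsev on the finite abelian algebras of $\cV$, as in Theorem~\ref{thm:tct}(1). Then $u(y,z)=m_1(y,y,z)$ lies in $\mathcal I$. Define
\[
m_{j+1}(x,y,z)=m_1\bigl(m_j(x,y,z),\,m_j(y,y,z),\,z\bigr).
\]
By induction, $m_j(y,y,z)=u^j(y,z)$, and $m_j(x,z,z)=x$ holds in every algebra in which $m_1(x,z,z)=x$ holds. Thus $m_L$ is Mal'tsev on the finite abelian algebras and satisfies $m_L(y,y,z)\approx z$. Repeat the construction starting from $m_1'(x,y,z)=m_L(z,y,x)$, which satisfies $m_1'(x,z,z)\approx x$. The result satisfies both Mal'tsev identities.
\end{proof}

For $\bB\in\cV$, let $\cT(\bB)$ be the set of maps $y\mapsto u(y,\bar c)$, where $\bar c$ is a tuple over $B$ and $u$ is a term with $u(y,z,\dots,z)\approx y$. This set is closed under composition. If $m$ is a Mal'tsev term, it contains the maps $m(\cdot,c,c')$ and $m(c,c',\cdot)$. The next proof follows the usual theory of nilpotent Mal'tsev algebras~\cite[Chapter 7]{FM}.

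\begin{lemma}\label{lem:translations}
If $\cS$ is nil and $\bB\in\cS$, then $\cT(\bB)$ is a group of permutations, and every prime divisor of its order lies in $\pi$.
\end{lemma}

\begin{proof}
We prove this for all $\bB\in\cV$ with $|B|\le|A|$, by induction on $|B|$. The case $|B|=1$ is trivial. Let $m$ be a Mal'tsev term. For a term $u(y,\bar x)$, put
\[
\delta_u(y,z,\bar x)=m\bigl(u(y,\bar x),u(z,\bar x),z\bigr).
\]
If $u(y,z,\dots,z)\approx y$, then $m(y,\delta_u(y,z,\bar x),z)$ is a commutator term. An equality $u(a,\bar c)=u(b,\bar c)$ with $a\ne b$ would give it the arc $(b,a)$. So $\cT(\bB)$ consists of permutations and is a group.

Let $\mu$ be a minimal nonzero congruence of $\bB$. We claim that, for every term $u$ and every $(a,b)\in\mu$,
\begin{equation}\label{eq:central}
\delta_u(a,b,\bar c)=\delta_u(a,b,b,\dots,b)\qquad\text{for all }\bar c.
\end{equation}
We may assume $a\ne b$. Consider the commutator term
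\[
t(y,z,\bar x)=m\bigl(\delta_u(y,z,\bar x),\ \delta_u(y,z,z,\dots,z),\ z\bigr)
\]
and put $a'=t(a,b,\bar c)$, so that $(a',b)\in\mu$. If $a'\ne b$, then $(a',b)$ generates $\mu$. Some polynomial $h(\cdot,\bar c')$ then maps $a'$ to $a$ and fixes $b$. But now $\delta_h(t(y,z,\bar x),z,\bar x')$ is a commutator term with the arc $(b,a)$, contradicting~\eqref{eq:nil}. So $a'=b$. As every map $m(\cdot,c,b)$ is injective and sends $c$ to $b$, this proves~\eqref{eq:central}.

By the same injectivity, $u(a,\bar c)=u(b,\bar c)$ holds exactly when $\delta_u(a,b,\bar c)=b$. Hence~\eqref{eq:central} shows that every $\mu$-class $C$ is abelian, and $m=x-y+z$ for an abelian group on $C$. The WNU operation on $C$ has the form $\sum_{i=1}^N\alpha_i(x_i)$. Its identities force all $\alpha_i$ to equal one endomorphism $\alpha$ with $N\alpha=\mathrm{id}$. Thus $|C|$ is coprime to $N$. Since $|C|\le|A|$, all its prime divisors lie in $\pi$.

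Let $\tau=u(\cdot,\bar c)$ be in the kernel of the natural homomorphism $\cT(\bB)\to\cT(\bB/\mu)$. For $a,b$ in a class $C$, equation~\eqref{eq:central} gives $\tau(a)-\tau(b)+b=a$. So $\tau$ acts on each class by a translation, and the kernel embeds into $\prod_C(C,+)$. The induction hypothesis for $\bB/\mu$ completes the proof.
\end{proof}

\subsection{Reduction to Nil Instances}

We turn to instances that are not nil. The \emph{support} of a retraction $e$ is the set of variables $v$ with $e_v\ne\mathrm{id}$.

\begin{definition}
A retraction $e\ne\mathrm{id}$ of a tight instance $I$ is \emph{local} if the following holds. For every point $(u,b)$ moved by $e$ and every $v$ in the support of $e$, the domain of $v$ in $I[u=b]$ is a proper subset of $A_v$.
\end{definition}

\begin{lemma}\label{lem:local}
A tight instance that is not nil has a local retraction, and one can be found in polynomial time.
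\end{lemma}

\begin{proof}
Let $t$ be a commutator term for the sorts of the instance that has an arc in one of them. By iterating, we may assume that $t$ is idempotent as a map in $y$. There are finitely many sets of sorts, so such terms can be fixed in advance.

Say that a retraction $e$ is \emph{active at $v$} if $(b,e_v(b))$ is an arc of $t$ in $\bA_v$ for some $b$. By tightness, some constant retraction is active at some variable: if $(b,a)$ is an arc in $\bA_v$, take a solution with $x_v=a$.

We use the following \emph{step}. Suppose that $e$ is active at $v$, with arc $(b,a)$ and $a=e_v(b)$. Choose a tuple $\bar c$ of solutions whose values $\bar c_v$ at $v$ form a witness for this arc; this is possible by tightness. Define
\[
g_u(z)=t(e_u(z),z,\bar c_u)\quad(u\in[n],\ z\in A_u),\qquad e'=g^L.
\]
Then $e'$ is a retraction with three properties.
\begin{enumerate}
\item[(a)] Both $g$ and $e'$ fix every point fixed by $e$. They also fix $(u,b')$ whenever $\bar c_u=(b',\dots,b')$. These statements are the two identities of a commutator term.
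\item[(b)] The retraction $e'$ is active at $v$. Indeed, $g_v(b)=a$, and $g_v(a)=a$ by (a), so $e'_v(b)=a$.
\item[(c)] If $e'$ and $e$ have the same fixed points, then $e'$ is active at every $u$ in its support.
\end{enumerate}
To prove (c), let $U$ be the range of $e'_u$. By (a), $g_u$ fixes $U$ pointwise. Since $g_u^L(A_u)=U\ne A_u$, there is $b'\notin U$ with $a'=g_u(b')\in U$. Then $e'_u(b')=a'$. Also $t(a',b',\bar c_u)=a'$, because $a'$ lies in the range of the idempotent map $t(\cdot,b',\bar c_u)$.

Start with an active constant retraction, and apply the step until the set of fixed points does not grow. By (c), the resulting retraction $e$ is active throughout its support. If $e$ is local, we stop. Otherwise there are a moved point $(u,b')$ and a variable $v$ in the support such that every value of $v$ occurs in a solution with $x_u=b'$. We apply the step at $v$, choosing all entries of $\bar c$ among such solutions. By (a), the new retraction also fixes $(u,b')$. We then repeat the whole procedure from the new retraction.

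There are at most $n|A|$ points, so the process stops after $O(n)$ steps. By (b), it never reaches the identity.
\end{proof}

We can now branch. For 2-SAT, the rule below resembles the recursion in~\cite{BGG}, which branches on a sink of the implication graph.

\begin{theorem}\label{thm:branching}
Given a satisfiable instance $I$, we can compute in polynomial time a list of tight nil instances on the same variables such that the union of their solution sets is a subset of $\Sol(I)$ that represents it.
\end{theorem}

\begin{proof}
Make $I$ tight and let it be the root of a tree. A nil instance is a leaf. At any other node $I'$, compute a local retraction $e$ by Lemma~\ref{lem:local}. The \emph{default} child is $e(I')$. The other children, called \emph{deviations}, are the instances $I'[u=b]$ for the points $(u,b)$ moved by $e$.

The solution set of a node is the union of the solution sets of its children. Every child has fewer points than its parent, so the depth is at most $n|A|$. Let $\kappa=\kappa(G,|A|)$ be given by Lemma~\ref{lem:ramsey}. We output the leaves that are reached with fewer than $\kappa$ deviations. Finding them requires visiting $n^{O(\kappa)}$ nodes.

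Fix a weight $w$ and $\beta\in w(\Sol(I))$. Descend from the root as follows. Take the default child if it has a solution of weight $\beta$, and otherwise take a deviation that has one. We arrive at a leaf with a solution $y$ of weight $\beta$. It suffices to show that this path has fewer than $\kappa$ deviations.

Suppose that it deviates at the nodes $I_1,\dots,I_\kappa$, in this order, and let $e^1,\dots,e^\kappa$ be their retractions. For $\omega\in\{0,1\}^\kappa$, define
\[
y^\omega=(e^1)^{\omega_1}\circ\dots\circ(e^\kappa)^{\omega_\kappa}(y).
\]
This is well defined, because $e^j$ maps $\Sol(I_j)$ into itself and $\Sol(I_{j+1})\subseteq\Sol(I_j)$. If $j$ is the least index with $\omega_j=1$, then $y^\omega$ is a solution of the default child of $I_j$. That child has no solution of weight $\beta$. Hence $w(y^\omega)\ne w(y^0)$ for all $\omega\ne0$.

On the other hand, fix a variable $v$. Whenever $e^j_v\ne\mathrm{id}$, locality implies that the deviation at $I_j$ shrinks the domain of $v$. This happens for fewer than $|A|$ indices $j$, and $y^\omega_v$ depends only on the corresponding bits $\omega_j$. So $\omega\mapsto w(y^\omega)$ has degree at most $|A|$, contradicting Lemma~\ref{lem:ramsey}.
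\end{proof}

\section{Permutation Groups}\label{sec:groups}

This section handles nil instances. We work with subgroups of $\Sym(A)^n$ given by generators. They are permutation groups on $n|A|$ points, so kernels of their actions~\cite{Seress} and their Sylow subgroups~\cite{Kantor} can be computed in polynomial time. For such a group $P$ and $J\subseteq[n]$, we write $P_J$ for the projection onto $J$, and $P_v$ for $P_{\{v\}}$.

We need two auxiliary results. The first derandomizes the random subproducts of Babai et al.~\cite{BCFLS}.

\begin{lemma}\label{lem:small}
$(\star)$ Fix $K$. Given $P\le\Sym(A)^n$, we can compute in polynomial time $O(\log n)$ elements that generate a subgroup $W\le P$ with $W_J=P_J$ whenever $|J|\le K$.
\end{lemma}

A function on $P$ is \emph{$K$-local} if it is a sum of functions that each depend on at most $K$ coordinates.

\begin{lemma}\label{lem:coprime}
Let $W\le P\le\Sym(A)^n$ satisfy $W_J=P_J$ whenever $|J|\le2K$, and let $q$ be a prime that does not divide $|P|$. If a $K$-local function $F\colon P\to\F_q$ vanishes on $W$, then it vanishes on $P$.
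\end{lemma}

\begin{proof}
For $|J|\le K$, let $N_J$ be the kernel of $P\to P_J$, and define the averaging operator
\[
(E_Jf)(x)=|N_J|^{-1}\sum_{h\in N_J}f(xh).
\]
The subgroups $N_J$ are normal, so these operators commute. Also $E_Jf=f$ if $f$ depends only on the coordinates in $J$. Hence $\prod_J(1-E_J)F=0$, and it suffices to show that $E_JF=0$ for every $J$.

Given $x\in P$, choose $u\in W$ that agrees with $x$ on $J$. Then $(E_JF)(x)$ is the average of $F$ over $uN_J$. Consider a summand of $F$ that depends on a set $J'$ with $|J'|\le K$. Since $W_{J\cup J'}=P_{J\cup J'}$, the groups $N_J$ and $N_J\cap W$ have the same projection onto $J'$. So this summand has the same average over $uN_J$ as over $u(N_J\cap W)$. Adding up the summands, $(E_JF)(x)$ is the average of $F$ over a subset of $W$, which is $0$.
\end{proof}

We are ready for the result that contains Zhuk's problem. We use the standard fact that the augmentation ideal of $\Z_{p^j}[P_0]$ is nilpotent for every finite $p$-group $P_0$. Over $\F_p$, its $|P_0|$-th power is zero.

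\begin{theorem}\label{thm:pgroup}
Suppose that the prime divisors of $|G|$ are $p$ and $q$. Given a $p$-group $P\le\Sym(A)^n$, we can compute in polynomial time a set that represents $P$.
\end{theorem}

\begin{proof}
Write $G=G_p\times G_q$ as the product of its Sylow subgroups, and split each weight as $w=(w_p,w_q)$. Choose $D\ge1$ such that the $(D+1)$-st power of the augmentation ideal of $\Z_{|G_p|}[P_0]$ is zero for every $p$-subgroup $P_0\le\Sym(A)$. Put $\kappa=\kappa(G_p,D)$ and $K=2^\kappa|G_q|$.

We recurse on $\max_v|P_v|$. If $P$ is trivial, there is nothing to do. Otherwise, choose homomorphisms $\phi_v\colon P_v\to\Z_p$ that are surjective whenever $P_v\ne1$. Together they define $\phi\colon P\to\Z_p^n$. Its kernel $P'$ satisfies $\max_v|P'_v|<\max_v|P_v|$.

Choose $b_1,\dots,b_d\in P$ whose images form a basis of $\phi(P)$, so that $d\le n$. Apply Lemma~\ref{lem:small} with $2K$ in place of $K$ to obtain $W$. For $y\in P$, let $\|y\|$ be the least number of nonzero coefficients $\lambda_i\in\Z_p$ in an expression
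\begin{equation}\label{eq:distance}
\phi(y)=\phi(u)+\sum_{i=1}^d\lambda_i\phi(b_i),\qquad u\in W.
\end{equation}
The space $\phi(W)$ has dimension $O(\log n)$. Therefore only polynomially many cosets $yP'$ have $\|y\|<\kappa$, and we can list a set $Z$ of representatives for them.

\medskip\noindent\emph{Claim.} For every weight $w$ and every $\beta\in w(P)$, some $y\in ZP'$ has $w(y)=\beta$.

\medskip
Choose $y$ of weight $\beta=(\beta_p,\beta_q)$ with $\|y\|$ minimal, and suppose that $\|y\|\ge\kappa$. Renumber the $b_i$ so that $\lambda_1,\dots,\lambda_\kappa$ are nonzero in an optimal expression~\eqref{eq:distance}. Put $h_i=b_i^{-\lambda_i}$, reading $\lambda_i$ as an integer. For $u_1,\dots,u_\kappa\in P$ and $\omega\in\{0,1\}^\kappa$, define
\[
y(\omega)=y\,(h_1u_1)^{\omega_1}\cdots(h_\kappa u_\kappa)^{\omega_\kappa}.
\]

We first choose the $u_i$ in $W$ so that $w_q$ is constant on this cube. Write $w_q(x)=\sum_vg_v(x_v)$, and let $\langle\gamma\rangle$ be the element of the group ring $\F_q[G_q]$ corresponding to $\gamma\in G_q$. Then
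\[
\langle w_q(x)\rangle=\prod_v\bigl(1+(\langle g_v(x_v)\rangle-1)\bigr).
\]
When this is expanded, products of $|G_q|$ or more factors $\langle g_v(x_v)\rangle-1$ vanish. Taking the coefficient of $\langle\beta_q\rangle$ shows that the indicator $[w_q(x)=\beta_q]\in\F_q$ is $|G_q|$-local. Consequently,
\[
F(u_1,\dots,u_\kappa)=\prod_{\omega\in\{0,1\}^\kappa}[\,w_q(y(\omega))=\beta_q\,]
\]
is $K$-local in each argument when the others are fixed. It is nonzero at $(h_1^{-1},\dots,h_\kappa^{-1})$, where every $y(\omega)$ equals $y$. By Lemma~\ref{lem:coprime}, we can replace the arguments one at a time by elements of $W$ while keeping $F$ nonzero. Fix the resulting $u_1,\dots,u_\kappa\in W$. Then $w_q(y(\omega))=\beta_q$ for all $\omega$.

Next we consider $w_p$. In the ring $\Z_{|G_p|}[P_v]$ we have
\[
y(\omega)_v=y_v\prod_{i=1}^\kappa\bigl(1+\omega_i((h_iu_i)_v-1)\bigr),
\]
which is a polynomial of degree at most $D$ in $\omega$. Every function $P_v\to G_p$ extends linearly to this ring, so $\omega\mapsto w_p(y(\omega))$ has degree at most $D$. Lemma~\ref{lem:ramsey} gives $\omega\ne0$ with $w_p(y(\omega))=\beta_p$. Thus $w(y(\omega))=\beta$. However,
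\[
\phi(y(\omega))=\phi(y)+\sum_{i:\,\omega_i=1}\bigl(\phi(u_i)-\lambda_i\phi(b_i)\bigr),
\]
so $\|y(\omega)\|<\|y\|$. This contradiction proves the claim.

\medskip
Recursively compute a set $H'$ that represents $P'$. For each $z\in Z$, the map $x\mapsto w(zx)$ is again a weight, so the claim shows that $ZH'$ represents $P$. The recursion has bounded depth, so both the running time and the output size are polynomial.
\end{proof}

It remains to realize the solution set of a nil instance as an orbit. The generators below come from the compact representations of Bulatov and Dalmau~\cite{BD}.

\begin{corollary}\label{cor:nil}
Given a tight nil instance $I$, we can compute in polynomial time a set that represents $\Sol(I)$.
\end{corollary}

\begin{proof}
Let $m$ be a Mal'tsev term for the sorts of $I$ (Lemma~\ref{lem:maltsev}), and fix a solution $x^0$. For each point $(v,a)$, find a solution $c$ that agrees with $x^0$ on $[v-1]$ and has $c_v=a$, if one exists. Let $\tau^{v,a}$ be the endomorphism $z\mapsto m(c,x^0,z)$. By Lemma~\ref{lem:translations}, it acts on each $A_u$ as a member of the permutation group $\cT(\bA_u)$. Extending these permutations by the identity on $A\setminus A_u$, we obtain generators of a group $T\le\Sym(A)^n$. This group preserves $\Sol(I)$, and all prime divisors of $|T|$ lie in $\pi$.

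We check that $\Sol(I)=Tx^0$. Suppose that a solution $y$ agrees with $x^0$ on $[v-1]$. Then $\tau^{v,y_v}$ exists, is the identity on the first $v-1$ coordinates, and maps $x^0_v$ to $y_v$. Its inverse therefore maps $y$ to a solution that agrees with $x^0$ on $[v]$. Repeating this, we reach $x^0$.

If $\pi=\emptyset$, then $T$ is trivial and we output $\{x^0\}$. Otherwise $|G|$ has exactly two prime divisors $p,q$, and $\pi\subseteq\{p,q\}$. Compute a Sylow $p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ of $T$. Then $T=PQ$, since $|PQ|=|P||Q|=|T|$. By Theorem~\ref{thm:pgroup}, we can compute sets $H_P$ and $H_Q$ that represent $P$ and $Q$.

For a weight $w$ on $A^n$, the expression $w(\sigma\tau x^0)$ is a weight in $\sigma\in P$ when $\tau\in Q$ is fixed, and vice versa. We can thus replace $\sigma$ by an element of $H_P$, and then $\tau$ by an element of $H_Q$, without changing its value. Hence $H_PH_Qx^0$ represents $\Sol(I)$.
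\end{proof}

\section{Classification of Finite-Domain Languages}\label{sec:classification}

The last ingredient is the lower bound. It uses the polynomials of Barrington, Beigel and Rudich~\cite{BBR}, in the way that~\cite{BGG} does for Horn clauses and for equations modulo $2$.

\begin{lemma}\label{lem:hard}
$(\star)$ Let $M$ have at least two prime divisors, and suppose that $\cA$ is not $M$-admissible. Then 3-SAT with $s$ clauses reduces in time $2^{O(\sqrt s\log s)}$ to each of $\alien{1}{\cA^+}{\cL_M}$ and $\alien{|A|+1}{\cA}{\cL_M}$.
\end{lemma}

We can now state and prove the classification.

\begin{theorem}\label{thm:main}
Let $\cA$ be a finite structure with finite signature, and let $M$ have at least two prime divisors.
\begin{enumerate}
\item If $\cA$ is $M$-admissible, then $\alien{k}{\cA}{\cL_M}$ is in \Poly\ for every $k$.
\item Otherwise, assuming ETH, neither $\alien{1}{\cA^+}{\cL_M}$ nor $\alien{|A|+1}{\cA}{\cL_M}$ can be solved in time $S^{o(\log S/(\log\log S)^2)}$ on inputs of size $S$. In particular, these problems are not in \Poly.
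\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, we may assume $k\ge1$. Reject if the $\cA$-constraints are unsatisfiable. Otherwise apply Theorem~\ref{thm:branching}, and then apply Corollary~\ref{cor:nil} to every instance in the resulting list. The union of the outputs has polynomial size and represents the solution set of the $\cA$-constraints for $G=\Z_M^k$. We accept exactly when one of its members satisfies the congruences.

For part 2, an algorithm with the stated running time, combined with Lemma~\ref{lem:hard}, would solve 3-SAT in time $2^{o(s)}$.
\end{proof}

Taking $M=24$ and $k=1$ in the next corollary answers Zhuk's question. The corollary also closes the case $M=2^\ell p^s$, $\ell\ge3$, of~\cite{BGG}, and it removes the randomness from the cases solved there.

\begin{corollary}\label{cor:zhuk}
Fix $M\ge2$ and $k\ge1$. Consider the problem of solving, over $\{0,1\}$, a system of linear equations modulo $2$ together with $k$ linear equations modulo $M$. If $M$ has at most one odd prime divisor, then this problem is in \Poly. Otherwise, assuming ETH, it is not.
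\end{corollary}

\begin{proof}
Let $\cA$ consist of the relation $x\oplus y\oplus z=0$ and the two constants. Auxiliary variables turn any linear system modulo $2$ into an instance of $\CSP(\cA)$. The operations of $\bA$ are the sums of an odd number of variables. So the only nontrivial factor of $\bA$ is $\bA$ itself, which is $2$-affine.

If $M$ has at most one odd prime divisor, then it divides some $M'=2^\ell p^s$ with $\ell,s\ge1$ and $p$ an odd prime. The structure $\cA$ is $M'$-admissible. We multiply the alien equations by $M'/M$ and apply Theorem~\ref{thm:main}(1). If $M$ has two odd prime divisors, then Theorem~\ref{thm:main}(2) applies; this direction is already in~\cite{BGG}.
\end{proof}

\begin{example}
Let $\Gamma$ be a nontrivial finite group, and let $\cA$ consist of all cosets of subgroups of $\Gamma$, $\Gamma^2$ and $\Gamma^3$. The polymorphism $xy^{-1}z$ excludes sets and semilattices as factors, and it forces the size of every factor to divide $|\Gamma|$. Each subgroup of prime order $r$ is an $r$-affine subalgebra. Hence $\cA$ is $M$-admissible exactly when $M$ has two prime divisors and these include all prime divisors of $|\Gamma|$. For instance, coset constraints over $S_4$ remain tractable with any fixed number of congruences modulo $6$. Under ETH, one congruence modulo $10$ destroys tractability.
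\end{example}

\section{Discussion}\label{sec:discussion}

We have classified CSPs with few alien congruences over all finite domains, for every modulus that is not a prime power. Prime powers follow a different borderline, since Horn clauses then remain tractable~\cite{BGG}. We have not determined that borderline here, although our algorithm applies to a prime power $M$ whenever $\cA$ is admissible for some multiple of $M$.

The tractability result is unconditional. The lower bound assumes ETH and is only quasi-polynomial, and we do not know whether all non-admissible cases are NP-hard. When $\cA$ lacks constants, our reduction uses $|A|+1$ congruences. It would be interesting to find the exact number at which such a language becomes hard.

We have made no attempt to control the exponent in the running time, which depends on $\cA$, $M$ and $k$ through Ramsey's theorem. Finally, Theorem~\ref{thm:branching} uses very little about congruences: it only needs that a function of bounded degree repeats its value on a large cube. It may therefore be useful for other alien languages of unbounded arity.

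\appendix

\section{Proof of Lemma~\ref{lem:ramsey}}

\begin{proof}
Identify $\omega$ with a subset of $[\kappa]$. By M\"obius inversion, there are $\gamma_S\in G$ with
\[
f(\omega)=\sum_{S\subseteq\omega,\ |S|\le D}\gamma_S.
\]
Put $r=|G|\cdot D!$. If $\kappa$ is large enough, Ramsey's theorem gives a set $\omega$ of size $r$ on which $\gamma_S$ depends only on $|S|$. Write $\gamma_j$ for the common value on sets of size $j$. Then $f(\omega)-f(0)=\sum_{j=1}^D\binom rj\gamma_j$. This is zero, because $\binom rj=\frac rj\binom{r-1}{j-1}$ is divisible by $|G|$ for $1\le j\le D$.
\end{proof}

\section{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Let $h_1,\dots,h_r$ generate $P$, and start with $W=1$. Call a set $J$ with $|J|\le K$ \emph{deficient} if $W_J\ne P_J$. For such a set, let $i(J)$ be the largest $i$ with $(h_i)_J\notin W_J$.

We choose $\epsilon_1,\dots,\epsilon_r\in\{0,1\}$ in this order and put $u=h_1^{\epsilon_1}\cdots h_r^{\epsilon_r}$. If $i(J)=i$, then whether $u_J\in W_J$ depends only on $\epsilon_1,\dots,\epsilon_i$. Given the earlier choices, at least one value of $\epsilon_i$ yields $u_J\notin W_J$. We pick a value that does so for at least half of the deficient sets with $i(J)=i$. Adding $u$ to the generators of $W$ then enlarges at least half of the deficient projections.

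Consider $\Phi=\sum_{|J|\le K}\log_2[P_J:W_J]$, which is initially polynomial in $n$. Each nonzero summand lies between $1$ and a constant $C$, and enlarging $W_J$ lowers it by at least $1$. So each round multiplies $\Phi$ by at most $1-1/(2C)$, and $\Phi=0$ after $O(\log n)$ rounds.
\end{proof}

\section{Proof of Lemma~\ref{lem:hard}}

\begin{proof}
If $\bA$ has a two-element set or semilattice as a factor, let $p,q$ be any two prime divisors of $M$. Otherwise $\bA$ has an $r$-affine factor such that $M$ has two prime divisors $p,q\ne r$. In either case, write the factor as $\bB/\theta$ with $\bB\le\bA$. The preimage in $B$ of an invariant relation of $\bB/\theta$ is invariant under $\bA$, so it is pp-definable in $\cA^+$.

Take a 3-CNF formula with $s$ clauses and $n\le3s$ variables. Let $\nu(\xi)$ be the number of clauses violated by an assignment $\xi$. Let $p^i$ and $q^j$ be the least powers of $p$ and $q$ that exceed $\sqrt s$. Then $\nu=0$ exactly when both $p^i$ and $q^j$ divide $\nu$. Define
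\[
F_p(\xi)=\sum_{l=0}^{p^i-1}(-1)^l\binom{\nu(\xi)}{l}\bmod p .
\]
The sum equals $1$ if $\nu=0$, and $(-1)^{p^i-1}\binom{\nu-1}{p^i-1}$ otherwise. By Lucas' theorem, $F_p$ is the indicator of $p^i\mid\nu$. Moreover, $\binom\nu l$ counts the sets of $l$ violated clauses. So $F_p$ is an explicit sum of $2^{O(\sqrt s\log s)}$ functions that each depend on at most $d=O(\sqrt s)$ variables. Define $F_q$ in the same way. The formula is satisfiable exactly when some $\xi$ satisfies
\begin{equation}\label{eq:hard}
\frac Mp\,F_p(\xi)+\frac Mq\,F_q(\xi)\equiv\frac Mp+\frac Mq\pmod M.
\end{equation}
We add variables so that~\eqref{eq:hard} becomes a single constraint over $\cL_M$.

\smallskip\noindent\emph{Case 1: the factor is a set or a semilattice.} Label its elements $0$ and $1$ so that all its operations are conjunctions of variables, and let $\lambda\colon B\to\{0,1\}$ be the quotient map. The graph of $\wedge$ is invariant. Introduce a variable $x_S\in B$ for each nonempty $S\subseteq[n]$ with $|S|\le d$, and impose
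\[
\lambda(x_{S\cup\{h\}})=\lambda(x_S)\wedge\lambda(x_{\{h\}})
\]
whenever these variables exist. In the solutions, the values $\lambda(x_S)$ are exactly the values of the monomials $\prod_{h\in S}\xi_h$, for an arbitrary $\xi\in\{0,1\}^n$. Expanding $F_p$ and $F_q$ into monomials puts~\eqref{eq:hard} in the required form.

\smallskip\noindent\emph{Case 2: the factor is $r$-affine.} The singleton $\{0\}$ and the graph of addition are invariant in $\bB/\theta$. Let $\lambda\colon B\to\Z_r$ give the first coordinate of the $\theta$-class. Introduce a variable $x_\ell\in B$ for each $\ell\in\Z_r^n$ with at most $d$ nonzero entries. Impose, modulo $\theta$, the equations $x_0=0$ and $x_{\ell+\mathbf e_h}=x_\ell+x_{\mathbf e_h}$ whenever these variables exist, where $\mathbf e_h$ is the $h$-th unit vector. In the solutions, $\lambda(x_\ell)=\ell\cdot\eta$ for an arbitrary $\eta\in\Z_r^n$. Read $\xi_h$ as true when $\eta_h\ne0$. For $J\subseteq[n]$ and $\alpha\in\Z_r^J$, we have
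\[
r^{|J|}\,[\eta_J=\alpha]=\sum_{\ell\in\Z_r^J}\bigl([\ell\cdot\eta_J=\ell\cdot\alpha]-[\ell\cdot\eta_J=\ell\cdot\alpha+1]\bigr).
\]
Since $r$ is invertible modulo $p$ and $q$, both $F_p$ and $F_q$ are sums of functions of single variables $x_\ell$. This again puts~\eqref{eq:hard} in the required form.

\smallskip
In both cases we replace the constraints by their pp-definitions. This gives an instance of $\alien{1}{\cA^+}{\cL_M}$ in time $2^{O(\sqrt s\log s)}$. To remove the constants, identify all variables that are constrained to the same value, as in~\cite[Lemma 9]{JLO}. At most $|A|$ singleton constraints remain. Each of them belongs to $\cL_M$, since $x=a$ is the congruence $g(x)=0$, where $g(a)=0$ and $g$ is $1$ elsewhere. We obtain an instance of $\alien{|A|+1}{\cA}{\cL_M}$.
\end{proof}

\end{document}
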